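\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\cF{{\mathcal F}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\centerline{PROFINITE GROUPS IN WHICH ALL VALUES}

\centerline{OF A WORD HAVE FINITE ORDER}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \noindent ABSTRACT. \ It is shown that the values of a group word in a finitely generated soluble pro-$p$ group can all have finite order without having bounded order.}
\bigskip

\centerline{1.\ INTRODUCTION}
\bigskip

In \cite{PY}, Peng and Yang proved that every profinite torsion group has finite exponent, answering a question that goes back to Kaplansky. It was already known that the orders of the elements of such a group involve only finitely many primes (Herfort \cite{Her}) and that the group is locally finite (Zelmanov \cite{Zel}, after a reduction by Wilson \cite{Wil}).

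The local finiteness theorem has versions in which the hypothesis concerns the values of a group word $w$. Suppose that $w$ is a multilinear commutator and $G$ is profinite. Then the closed subgroup $w(G)$ generated by the $w$-values is locally finite if all pronilpotent subgroups generated by $w$-values are torsion groups \cite{KS}, and also if the $w$-values are covered by countably many closed torsion subgroups \cite{DMS}.

Here we settle the exponent problem for arbitrary words: {\em if all $w$-values in a profinite group have finite order, must their orders be bounded?} When $w$ has non-zero exponent sum in some variable, the group is a torsion group and the answer is affirmative by \cite{PY}. In general the answer is negative, and the set of orders can even be prescribed. Let $p$ be a prime, let $q=p^2$, and let $\Omega$ be any non-empty set of positive integers that contains all positive divisors of its members.

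\begin{description}\item[Theorem A] \begin{em} There is a soluble profinite group in which the set of orders of the values of the word $[y,x^q,x^q]$ is exactly $\Omega$. It can be taken to be a pro-$p$ group if $\Omega$ consists of powers of $p$. \end{em}\end{description}

A finitely generated profinite torsion group is finite, and so one might expect finite generation to restore a bound. This is not the case.

\begin{description}\item[Theorem B] \begin{em} There is a $4$-generator soluble profinite group in which the set of orders of the values of the word $[y,[x_1,x_2]^q,[x_1,x_2]^q]$ is exactly $\Omega$. It can be taken to be a pro-$p$ group if $\Omega$ consists of powers of $p$. \end{em}\end{description}

Taking $\Omega$ to be the set of all positive integers, we see that Herfort's theorem does not extend to arbitrary words either. Moreover, whenever $\Omega$ is infinite the closed verbal subgroups of our examples have elements of infinite order. For $p=2$ the group in Theorem A has derived length at most $4$. On the other hand, there are no metabelian counterexamples for any word (see Theorem C below). We do not know whether there are any of derived length $3$, and our construction says nothing about multilinear commutators.

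The proof of Theorem C indicates what a counterexample needs. If all values have finite order, then values of large order occur with small probability. Hence the orders are bounded as soon as a law that holds with probability close to $1$ must hold everywhere. It was shown recently in \cite{gap} that the laws $x^n=1$ with $n$ not square-free lack this property in finite groups. We need to know where the exceptional elements lie, so that infinitely many finite groups can be joined in such a way that no element is exceptional in two of them. We therefore give a self-contained construction. Related central extensions of wreath products were used by Vaughan-Lee \cite{VL} and Bryant \cite{Bry} to obtain independent systems of laws.

\bigskip

\centerline{2.\ PRELIMINARIES; POWERS IN CENTRAL PRODUCTS}
\medskip

We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$. Generation of profinite groups is meant topologically. The prime $p$ is fixed, $q=p^2$, and
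$$v(x,y)=[y,x^q,x^q].$$
We shall use several times the fact that $[y,h,h]=1$ whenever $h$ lies in an abelian normal subgroup.

\begin{description}\item[Lemma 2.1.] \begin{em} There exist a finite $p$-group $P$, an automorphism $\gamma$ of $P$ of order $p$, a central element $z$ of order $p$ fixed by $\gamma$, and an element $s\in P$, such that

{\rm(a)} $g^p\in\langle z\rangle$ for all $g\in P$, and

{\rm(b)} $(s\gamma)^q=z$ and $[s,\gamma]\notin\langle z\rangle$ in $P\rtimes\langle\gamma\rangle$.
\end{em}\end{description}

\begin{proof}
Let $J$ be the associative $\FF_p$-algebra whose basis consists of the paths of lengths $1,\dots,p$ in an oriented cycle with $p$ vertices. Thus $J$ has basis $\{\alpha_{j,l}\mid j\in\ZZ/p\ZZ,\ 1\leq l\leq p\}$, and $\alpha_{j,l}\alpha_{j',l'}$ equals $\alpha_{j,l+l'}$ if $j'=j+l$ and $l+l'\leq p$, and equals $0$ otherwise. Since $J^{p+1}=0$, the set $P=1+J$ is a finite $p$-group. Let $\gamma$ be induced by $\alpha_{j,l}\mapsto\alpha_{j+1,l}$, and put
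$$\zeta=\sum_j\alpha_{j,p},\qquad z=1+\zeta,\qquad s=1+\alpha_{0,1}.$$
Then $z$ is central, has order $p$ and is fixed by $\gamma$.

If $a\in J$ and $a\equiv\sum_j\kappa_j\alpha_{j,1}$ modulo $J^2$, then
$$(1+a)^p=1+a^p=1+\kappa_0\kappa_1\cdots\kappa_{p-1}\zeta,$$
because each path of length $p$ uses each edge once. This gives (a). The element $(s\gamma)^p$ is a product of the $p$ elements $1+\alpha_{j,1}$, so it has the form $1+a$ with all $\kappa_j$ equal to $1$. Hence $(s\gamma)^q=z$. Finally $s$ and $s^\gamma$ are distinct modulo $1+J^2$, and $z\in1+J^2$.
\end{proof}

\begin{description}\item[Proposition 2.2.] \begin{em} Let $E$ be a finite elementary abelian $p$-group and $c$ a non-trivial element of $E$. There exist a finite $p$-group $Q=C\rtimes E$, with $C$ of derived length at most that of $P$, and elements $s,z\in C$, with $z$ central in $Q$ and of order $p$, such that

{\rm(a)} $x^q\in\langle z\rangle$ for all $x\in Q$;

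{\rm(b)} $x^q=1$ unless the image of $x$ in $E$ generates $\langle c\rangle$;

{\rm(c)} $(sc)^q=z$ and $s\notin\langle sc\rangle$.
\end{em}\end{description}

\begin{proof}
We begin with the notation of Lemma 2.1. Write $E=\langle c\rangle\times K$ and let $P^K$ be the group of functions from $K$ to $P$. Let $c$ act on $P^K$ as $\gamma$ in every coordinate and let $K$ act by translating the coordinates. These actions commute, so $E$ acts on $P^K$. The subgroup $Z=\langle z\rangle^K$ is centralized by $P^K$ and by $c$. Let $Z_0$ consist of the elements of $Z$ whose coordinates have product $1$. Then $Z_0$ is normal in $P^K\rtimes E$, and we put
$$C=P^K/Z_0,\qquad Q=C\rtimes E.$$
The copy of $P$ in the coordinate $1\in K$ embeds in $C$, and we identify $s,z$ with their images. Thus $Z/Z_0=\langle z\rangle$, and this subgroup is central in $Q$.

Consider an element $x=fc^jk$ of $P^K\rtimes E$, where $f\in P^K$ and $k\in K$. We have $x^p\in P^K$, and so $x^q\in Z$ by Lemma 2.1(a). This proves (a).

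Since $x^q$ commutes with $x$, $f$ and $c$, it commutes with $k$. So $x^q$, regarded as a function on $K$, is constant on the cosets of $\langle k\rangle$. If $k\neq1$ then these cosets have $p$ elements, and therefore $x^q\in Z_0$. If $c^jk=1$ then $x^p\in Z$ and $x^q=1$. In the remaining case $c^jk$ generates $\langle c\rangle$, and (b) follows.

By Lemma 2.1(b) we have $(sc)^q=z$, and $s$ does not commute with $c$ in $Q$. Hence $s\notin\langle sc\rangle$.
\end{proof}

\begin{description}\item[Corollary 2.3.] \begin{em} Let $E$, $c$, $Q$ be as in Proposition $2.2$ and let $n$ be a positive integer. Let $M$ be the group ring $(\ZZ/n\ZZ)Q$, regarded as a right $Q$-module, let $D=M\rtimes Q$, and let $\pi\colon D\to E$ be the natural map.
\begin{enumerate}
\item[\rm(a)] For all $x\in D$ we have $x^q\in M\langle z\rangle$, and $x^q\in M$ unless $\pi(x)$ generates $\langle c\rangle$.
\item[\rm(b)] There are elements $a,b\in\ker\pi$ such that $v(ac,b)$ has order $n$.
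\end{enumerate}
\end{em}\end{description}

\begin{proof}
Assertion (a) is immediate from Proposition 2.2. For (b), put $g=sc$ and let $m\in M$ be the identity element of the group ring. Define $a=gmc^{-1}$ and $b=s$; these elements lie in $\ker\pi$. Let $h=(ac)^q=(gm)^q$. Then $h$ is the product in $D$ of $z=g^q$ and the element
$$\nu=1+g+\cdots+g^{q-1}$$
of $M$. Since $s$ centralizes $z$, the commutator $[s,h]=(h^s)^{-1}h$ is the element $\nu(1-s)$ of $M$. Now $h$ acts on $M$ as $z$, and so in the group ring we have
$$v(ac,b)=\nu(1-s)(z-1)=\Bigl(\,\sum_{j=q}^{2q-1}g^j-\sum_{j=0}^{q-1}g^j\Bigr)(1-s).$$
The order of $g$ is $pq\geq2q$, and $1\notin\langle g\rangle s$. So the identity element of $Q$ has coefficient $-1$ in this expression, and $v(ac,b)$ has order $n$.
\end{proof}

\bigskip

\centerline{3.\ METABELIAN GROUPS: FINITE DIFFERENCES}
\medskip

When $E$ is large, the law $x^q=1$ fails on only a small proportion of the elements of the group $Q$ above. The usual method of taking differences along a random cube shows that the word maps in the next proof cannot behave in this way. This section is not needed for Theorems A and B.

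\begin{description}\item[Theorem C.] \begin{em} Let $w$ be a group word and $G$ a metabelian profinite group. If all $w$-values in $G$ have finite order, then their orders are bounded. \end{em}\end{description}

\begin{proof}
As noted in the Introduction, we may assume that $w$ lies in the derived group of the free group on $x_1,\dots,x_k$. Put $H=G^k$ and let $A$ be the closed derived group of $G$. We write $A$ additively, as a right module for the commutative ring $R=\ZZ[G/A]$.

Call a function from $H$ to $A$ {\em triangular} if it lies in the last term of a chain $0=\cF_0\leq\cF_1\leq\dots\leq\cF_l$ of $R$-modules of functions for which there are homomorphisms $\mu_1,\dots,\mu_l\colon H\to G/A$ with the following property: if $f\in\cF_j$ and $y\in H$, then the function
$$x\mapsto f(xy)-f(x)\mu_j(y)\eqno(*)$$
lies in $\cF_{j-1}$. The terms of such a chain are invariant under right translation. Hence a sum of two triangular functions is triangular: we continue the first chain by adding to $\cF_l$ the successive terms of the second. If $f$ is triangular and $\mu\colon H\to G/A$ is a homomorphism, then $x\mapsto f(x)\mu(x)$ is triangular, with $\mu_j\mu$ in place of $\mu_j$.

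The function $x\mapsto[x_1,x_2]$ is triangular. To see this, let $\cF_1$ consist of the constant functions, and obtain $\cF_2$, $\cF_3$, $\cF_4$ by adjoining in turn the functions $[x_1,g]$ with $g\in G$, the functions $[g,x_2]$ with $g\in G$, and the function $[x_1,x_2]$. The required property follows from the identities
\begin{align*}
[x_1y_1,g]&=[x_1,g]y_1+[y_1,g],\\
[g,x_2y_2]&=[g,x_2]y_2+[g,y_2],\\
[x_1y_1,x_2y_2]&=[x_1,x_2]y_1y_2+[x_1,y_2]y_1+[y_1,x_2]y_2+[y_1,y_2].
\end{align*}
The same applies to each $[x_i,x_j]$. Since $w$ is a product of conjugates of these commutators and their inverses, the word map $w\colon H\to A$ is triangular.

Take a chain for $w$, of length $l$, and let $h_1,\dots,h_l\in H$. We apply $(*)$ with $y=h_j$ for $j=l,l-1,\dots,1$ in succession. The result is that
$$\sum_{S\subseteq\{1,\dots,l\}}(-1)^{l-|S|}\,w(xh_S)\prod_{j\notin S}\mu_j(h_j)=0$$
for all $x\in H$, where $h_S$ is the product of the elements $h_j$ with $j\in S$ in increasing order of $j$.

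The closed sets $X_n=\{x\in H\mid n!\,w(x)=0\}$ increase with $n$ and cover $H$. Choose $n$ so that $X_n$ has Haar measure greater than $1-2^{-l}$, and fix $x\in H$. If $h_1,\dots,h_l$ are independent Haar-random elements, then $xh_S$ is Haar-random for each non-empty $S$. So $h_1,\dots,h_l$ can be chosen with $xh_S\in X_n$ for all $2^l-1$ non-empty sets $S$. In the displayed relation, the coefficient of $w(x)$ is a unit of $R$. Therefore $n!\,w(x)=0$.
\end{proof}

\bigskip

\centerline{4.\ PROOF OF THEOREMS A AND B}
\medskip

List the elements of $\Omega$ as $n_1,n_2,\dots$, with repetitions if necessary. Let $\Lambda=\FF_p[[T]]$. For $i\geq1$, let $E_i$ be the additive group of $\Lambda/T^{i+1}\Lambda$, let $\rho_i\colon\Lambda\to E_i$ be the quotient map and put $c_i=\rho_i(T^i)$. The reason for this choice is that
$$\rho_i(\lambda)\hbox{ generates }\langle c_i\rangle\hbox{ if and only if $\lambda$ has $T$-adic valuation $i$.}\eqno(**)$$
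In particular, for a given $\lambda$ this happens for at most one $i$.

We apply Corollary 2.3 to $E_i$, $c_i$, $n_i$ and obtain $D_i$, $M_i$, $\pi_i$, $z_i$, $a_i$, $b_i$. The groups $D_i$ are soluble of derived length bounded independently of $i$. For $p=2$ the bound is $4$, since $P$ then has class at most $2$. If $\Omega$ consists of powers of $p$, then each $D_i$ is a $p$-group. Thus the assertions about solubility and about pro-$p$ groups will be clear from the constructions.

\medskip
\noindent{\em Proof of Theorem $A$.}
Let $G$ consist of the elements $(d_i)$ of the Cartesian product $\prod_iD_i$ for which there is some $\lambda\in\Lambda$ with $\pi_i(d_i)=\rho_i(\lambda)$ for all $i$. This is a closed subgroup, and it projects onto each $D_i$.

Let $x=(x_i)$ and $y=(y_i)$ lie in $G$, and let $\lambda$ be the power series associated with $x$. We use Corollary 2.3(a). Since $M_i\langle z_i\rangle/M_i$ is central in $D_i/M_i$, we have $v(x_i,y_i)\in M_i$ for every $i$. If $\lambda$ does not have valuation $i$, then by $(**)$ the element $x_i^q$ lies in the abelian normal subgroup $M_i$, and so $v(x_i,y_i)=1$. Thus $v(x,y)$ has at most one non-trivial coordinate, and its order divides one of the numbers $n_i$. So this order belongs to $\Omega$.

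Conversely, given $i$, choose $x,y\in G$ with $x_i=a_ic_i$ and $y_i=b_i$. Then $\lambda$ has valuation $i$, and $v(x,y)$ has order $n_i$ by Corollary 2.3(b). \hfill\qed

\medskip

To obtain a finitely generated group, we adjoin an element that acts on $\Lambda$ as multiplication by $1+T$. This makes $\Lambda$ a topologically cyclic module and does not change valuations.

\medskip
\noindent{\em Proof of Theorem $B$.}
Let $W_i$ be the wreath product of $D_i$ and a cyclic group $\langle u_i\rangle$ of order $p^i$. Its base group consists of the functions $f\colon\ZZ/p^i\ZZ\to D_i$, and $f^{u_i}(j)=f(j+1)$. Let $A_i$ and $B_i$ be the groups of functions with values in $M_i$ and in $M_i\langle z_i\rangle$ respectively. Both are normal in $W_i$. The group $A_i$ is abelian of exponent $n_i$, and $B_i/A_i$ is abelian.

Since $p^i\geq i+1$ we have $(1+T)^{p^i}\equiv1$ modulo $T^{i+1}$, and so $\rho_i((1+T)^j\lambda)$ is defined for $j\in\ZZ/p^i\ZZ$. Let $N$ be the set of sequences $(f_i)$ of elements of the base groups for which there is some $\lambda\in\Lambda$ with
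$$\pi_i(f_i(j))=\rho_i((1+T)^j\lambda)\quad\hbox{for all $i$ and $j$.}$$
Then $N$ is a closed subgroup of $\prod_iW_i$. It is normalized by $u=(u_i)$, since conjugation by $u$ replaces $\lambda$ by $(1+T)\lambda$. Let $H$ be the closed subgroup generated by $N$ and $u$; thus $H/N$ is abelian.

Let $x_1,x_2,y\in H$. The commutator $[x_1,x_2]=(f_i)$ lies in $N$; let $\lambda$ be the associated power series. By Corollary 2.3(a) we have $f_i^q\in B_i$, and so the $i$th coordinate of $v([x_1,x_2],y)$ lies in $A_i$. If $\lambda$ does not have valuation $i$ then neither does any $(1+T)^j\lambda$. In that case $f_i^q\in A_i$ by $(**)$, and the $i$th coordinate is trivial. It follows that all values in $H$ of the word in Theorem B have orders in $\Omega$, and that the order divides $n_i$ if $\lambda$ has valuation $i$.

It remains to find a $4$-generator subgroup in which all of these orders occur. For $\lambda\in\Lambda$, let $t_\lambda\in N$ be the element whose $i$th coordinate is the function
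$$j\mapsto\rho_i((1+T)^j\lambda)\in E_i\leq D_i.$$
Then $t_\lambda t_{\lambda'}=t_{\lambda+\lambda'}$ and $t_\lambda^u=t_{(1+T)\lambda}$. Let $a,b$ be the elements whose $i$th coordinates take the values $a_i,b_i$ respectively at $0$ and are trivial elsewhere. They lie in $N$, with associated power series $0$. Let $G$ be the closed subgroup of $H$ generated by $u$, $t_1$, $a$ and $b$. It contains $t_\lambda$ for every polynomial $\lambda$.

Fix $i\geq1$ and put $x=t_{T^{i-1}}a^{-1}\in G$. The commutator $[x,u]=x^{-1}x^u$ has associated power series $(1+T)T^{i-1}-T^{i-1}=T^i$. With $E_i$ written multiplicatively, the value at $0$ of its $i$th coordinate is
$$a_i\,\rho_i(T^{i-1})^{-1}\rho_i((1+T)T^{i-1})=a_ic_i.$$
Both $[x,u]$ and $b$ lie in the product of the base groups, where multiplication is pointwise. So the value at $0$ of the $i$th coordinate of $v([x,u],b)$ is $v(a_ic_i,b_i)$, which has order $n_i$. We have seen that the order of $v([x,u],b)$ divides $n_i$, and therefore it equals $n_i$. \hfill\qed

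\medskip

In both constructions we have found, for each $i$, a word value of order $n_i$ supported in the $i$th factor. So the closed verbal subgroup contains the Cartesian product of cyclic groups of orders $n_1,n_2,\dots$. If $\Omega$ is infinite then this product has elements of infinite order, as asserted in the Introduction.

\end{document}
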